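\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{{\mathcal{O}}}    \def\CF{{\mathcal{F}}}
\def\OG{{\mathcal{O}G}}   \def\OGb{{\mathcal{O}Gb}}
\def\OH{{\mathcal{O}H}}   \def\OHc{{\mathcal{O}Hc}}
\def\OP{{\mathcal{O}P}}   \def\OQ{{\mathcal{O}Q}}
\def\OR{{\mathcal{O}R}}
\def\Br{\mathrm{Br}}      \def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}    \def\Id{\mathrm{Id}}
\def\Ind{\mathrm{Ind}}    \def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}}      \def\op{\mathrm{op}}
\def\ten{\otimes}
\def\tenOP{\otimes_{\mathcal{O}P}}
\def\tenOR{\otimes_{\mathcal{O}R}}
\def\tenOG{\otimes_{\mathcal{O}G}}
\def\tenOH{\otimes_{\mathcal{O}H}}

\title{On a theorem of Linckelmann on stable equivalences\\
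with endopermutation source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linckelmann proved that a bimodule $M$ between two blocks, with a
fusion-stable endopermutation source, induces a stable equivalence of
Morita type as soon as the associated local bimodules induce Morita
equivalences. We give a short proof. The known argument splits the block
algebra off $M\ten M^*$ and then studies the vertices of a complement.
We show instead, by Nakayama's Lemma, that $M\ten M^*$ is a summand of the
direct sum of the block algebra and a projective bimodule; the
Krull--Schmidt Theorem then completes the proof. No hypothesis on the
vertex of $M$ is needed, and it suffices to consider subgroups of order $p$.
\end{abstract}

\section{Introduction}

Throughout, $\CO$ is either a field $k$ of prime characteristic $p$ or a
complete discrete valuation ring with residue field $k$, and $k$ is assumed
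to split the blocks under consideration. Modules are finitely generated,
$\ten$ stands for $\ten_\CO$, and $M^*$ is the $\CO$-dual of $M$. Given
symmetric $\CO$-algebras $A$ and $B$, an $A$-$B$-bimodule $M$ and its dual
{\it induce a stable equivalence of Morita type} \cite[\S 5.A]{BroueEq} if
$M$ is projective on either side and if $M\ten_B M^*$ and $M^*\ten_A M$ are
obtained from $A$ and $B$, respectively, by adding projective bimodules.
Puig \cite[7.7.4]{Puigbook} showed that such an equivalence between
blocks, if it has an endopermutation source, gives rise to Morita
equivalences between blocks of centralisers. The subject of this note is
Linckelmann's converse.

We fix the following notation; the terminology is recalled in Section
\ref{background}. Let $b$ and $c$ be blocks of finite group algebras $\OG$
and $\OH$ with a common defect group $P$. Let $i\in(\OGb)^{\Delta P}$ and
$j\in(\OHc)^{\Delta P}$ be almost source idempotents which determine the
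same fusion system $\CF$ on $P$, and put $A=i\OG i$ and $B=j\OH j$. Let $V$
be an indecomposable $\CF$-stable endopermutation $\OP$-module with vertex
$P$. We identify a subgroup $Q$ of $P$ with
$\Delta Q=\{(u,u)\mid u\in Q\}$ whenever this is convenient.

\begin{Theorem}[{cf. \cite[Theorem 1.1]{Lin15}}] \label{sourceversion}
Let $M$ be a nonzero direct summand of the $A$-$B$-bimodule
$$A\tenOP\Ind^{P\times P}_{\Delta P}(V)\tenOP B\ .$$
Every subgroup $Q$ of $P$ determines a canonical
$A(\Delta Q)$-$B(\Delta Q)$-bimodule $M_Q$ with
$\End_k(M_Q)\cong(\End_\CO(M))(\Delta Q)$. Assume that $M_Q$ induces a
Morita equivalence whenever $Q$ is nontrivial and fully $\CF$-centralised.
Then $M$ and $M^*$ induce a stable equivalence of Morita type between $A$
and $B$.
\end{Theorem}

Here `canonical' means that the algebra isomorphism respects the
structural homomorphisms from $A(\Delta Q)\ten_k B(\Delta Q)^\op$ to both
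sides. By the Skolem--Noether Theorem, this determines $M_Q$ up to
isomorphism.

The case of trivial $V$ goes back to Alperin and Brou\'e
\cite[6.3]{BroueEq}; see \cite[Theorem 3.1]{Lisplendid} for arbitrary
blocks and Rouquier \cite{Rouquier} for complexes. Nontrivial sources
first occur in Puig's work \cite[6.8]{Puabelien} on Frobenius inertial
quotients. Biland \cite{BilandZp} applied the general theorem in connection
with the $Z_p^*$-Theorem, and Huang \cite{Huang} proved over $k$ that,
conversely, a stable equivalence forces the $M_Q$ to induce Morita
equivalences.

We will deduce Theorem \ref{sourceversion} from its counterpart for block
algebras, where fusion is given by multiplication with group elements. For
$Q\leq P$, let $e_Q$ and $f_Q$ be the blocks of $kC_G(Q)$ and $kC_H(Q)$
determined by $i$ and $j$, and let $\hat e_Q\in\CO C_G(Q)$ and
$\hat f_Q\in\CO C_H(Q)$ be the blocks lifting them.

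\begin{Theorem}[{cf. \cite[Theorem 1.2]{Lin15}}] \label{blockversion}
Let $M$ be a nonzero direct summand of the $\OGb$-$\OHc$-bimodule
$$U=\OG i\tenOP\Ind^{P\times P}_{\Delta P}(V)\tenOP j\OH\ .$$
Every subgroup $Q$ of $P$ determines a canonical
$kC_G(Q)e_Q$-$kC_H(Q)f_Q$-bimodule $M_Q$ with
$\End_k(M_Q)\cong(\End_\CO(\hat e_QM\hat f_Q))(\Delta Q)$. Assume that
$M_Q$ induces a Morita equivalence whenever $Q$ is nontrivial and fully
$\CF$-centralised. Then $M$ and $M^*$ induce a stable equivalence of
Morita type between $\OGb$ and $\OHc$.
\end{Theorem}

In \cite{Lin15} it is assumed in addition that $M$ is indecomposable, and
that $(M\ten_B M^*)(\Delta P)\neq\{0\}$ in the first theorem and
$\Delta P$ is a vertex of $M$ in the second. These assumptions play no role
below. The existence of the $M_Q$ in Theorem \ref{blockversion} is due to
Biland \cite{Bilandfriendly}.

\begin{Remark}
The only earlier proof known to us which covers all $V$ is that of
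\cite{Lin15}; see also \cite[\S 9.9]{LiBook}. It shows that $A$ is a summand
of $M\ten_B M^*$ by means of a splitting criterion of Puig
\cite[Proposition 3.8]{PuigScopes}, and transfers this to $M^*\ten_A M$. It
then uses local points to determine the vertices of the remaining summands,
and a further argument on vertices to pass to block algebras
\cite[2.3, 2.4, 4.3--4.6, Appendix]{Lin15}. (The shorter argument sketched
in \cite[Remark 5.1]{Lin15} requires $V$ to have an endosplit
$p$-permutation resolution, which need not exist.)

These steps disappear if one splits a map in the other direction. After
adding a projective bimodule to its domain, the structural map
$\OGb\to M\tenOH M^*$ becomes surjective on the relevant Brauer quotients,
hence on fixed points, and hence it has a section. Since $\OGb$ is
indecomposable, there is no complement left to analyse. The idea of
detecting split maps of $p$-permutation modules on Brauer quotients is due
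to Bouc \cite{Bouc}, and it is used for trivial sources in \cite{Rouquier}.
The local part of the proof is shortened as well: an explicit formula for
$M_Q$ allows one formal lemma to give both the existence of $M_Q$ and its
endomorphism algebra over $kC_H(Q)$. No result of \cite{Lin15} is assumed.
\end{Remark}

\section{Background material on fusion and endopermutation modules}
\label{background}

For a finite $p$-group $Q$ and an $\OQ$-module $Y$, the Brauer quotient is
$$Y(Q)=Y^Q\Big/\Big(J(\CO)Y^Q+\sum_{R<Q}\Tr^Q_R(Y^R)\Big)\ .$$
Direct summands of permutation $\OQ$-modules are permutation modules. If
$Y$ has a $Q$-stable basis, then the $Q$-fixed basis elements give a basis
of $Y(Q)$; in particular, the Brauer construction commutes with tensor
products of permutation modules (see \cite[\S\S 27, 28]{Thev}). Bimodules for
two groups are viewed as modules for their direct product via
$(x,y)m=xmy^{-1}$. The Brauer homomorphism $\Br_{\Delta Q}$ identifies
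$(\OG)(\Delta Q)$ with $kC_G(Q)$. A subscript $\varphi$ on the left or right
of a module indicates that the action on that side is restricted along the
group homomorphism $\varphi$.

\begin{Lemma} \label{nakayama}
Let $R$ be a finite $p$-group and $\sigma:Y\to Y'$ a homomorphism of
$\OR$-modules. If $Y(Q)\to Y'(Q)$ is surjective for all $Q\leq R$, then
$\sigma(Y^R)=(Y')^R$.
\end{Lemma}

\begin{proof}
By induction, $\sigma(Y^Q)=(Y')^Q$ for $Q<R$, and so
$\Tr^R_Q((Y')^Q)\subseteq\sigma(Y^R)$. The hypothesis for $Q=R$ now reads
$(Y')^R=\sigma(Y^R)+J(\CO)(Y')^R$, and Nakayama's Lemma applies.
\end{proof}

That $i$ is an {\it almost source idempotent} \cite[Definition 4.3]{Liperm}
means that $\Br_{\Delta P}(i)\neq 0$ and that for each $Q\leq P$ we have
$\Br_{\Delta Q}(i)\in kC_G(Q)e_Q$ for a single block $e_Q$ of $kC_G(Q)$. A
homomorphism $\varphi:Q\to P$ belongs to $\CF$ if there is $x\in G$ such
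that $\varphi(u)=xux^{-1}$ for $u\in Q$ and $xe_Qx^{-1}=e_{\varphi(Q)}$; we
then say that $x$ {\it realises} $\varphi$. By assumption, the same
morphisms are realised in $H$. Morphisms in $\CF$ restrict to morphisms in
$\CF$, and each subgroup of $P$ is isomorphic in $\CF$ to a fully
$\CF$-centralised one.

The following standard fact is needed only to pass from Theorem
\ref{blockversion} to Theorem \ref{sourceversion}.

\begin{Proposition}[{\cite[Propositions 4.1, 4.5]{Liperm}}] \label{morita}
Multiplication by $i$ is a Morita equivalence between $\OGb$ and $A$. If $Q$
is fully $\CF$-centralised, then multiplication by $\Br_{\Delta Q}(i)$ is a
Morita equivalence between $kC_G(Q)e_Q$ and $A(\Delta Q)$.
\end{Proposition}

Let $Q\leq P$, let $\varphi:Q\to P$ be given by $\varphi(u)=xux^{-1}$ for
some $x\in G$, and let $\epsilon$ be an idempotent in $(\OG)^{\Delta Q}$.
For any $\OG$-$\OG$-bimodule $Z$, right multiplication by $x$ maps
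$(\epsilon Zi)_\varphi$ isomorphically onto $\epsilon Zx^{-1}ix$. Thus,
naturally in $Z$,
\begin{equation} \label{twist}
(\epsilon Zi)_\varphi(\Delta Q)\ \cong\
\Br_{\Delta Q}(\epsilon)\cdot Z(\Delta Q)\cdot\Br_{\Delta Q}(x^{-1}ix)\ .
\end{equation}
The idempotent $\Br_{\Delta Q}(x^{-1}ix)$ belongs to the block
$x^{-1}e_{\varphi(Q)}x$, and this block is $e_Q$ precisely when $x$ realises
$\varphi$. This yields the following form of a well-known observation which
originates with Puig (cf. \cite[5.2]{Liperm}, \cite[2.6]{Lin15}).

\begin{Lemma} \label{doublecosets}
Let $Q\leq P$ and let $\epsilon$ be an idempotent in $(\OG)^{\Delta Q}$. The
$\OQ$-$\OP$-bimodule $\epsilon\OG i$ is a direct sum of bimodules
$\OQ\tenOR{_\varphi\OP}$, where $R\leq Q$ and where $\varphi:R\to P$ is a
homomorphism which belongs to $\CF$ whenever
$\Br_{\Delta R}(\epsilon)\in kC_G(R)e_R$.
\end{Lemma}

\begin{proof}
The bimodule $\epsilon\OG i$ is a summand of $\OG$, hence isomorphic to a
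direct sum of some of the indecomposable bimodules
$\CO[Qx^{-1}P]\cong\OQ\tenOR{_\varphi\OP}$, where $R=Q\cap x^{-1}Px$ and
$\varphi(u)=xux^{-1}$. If this one occurs, then its basis element $1\ten 1$
shows that $(\epsilon\OG i)_\varphi(\Delta R)\neq\{0\}$. If moreover
$\Br_{\Delta R}(\epsilon)\in kC_G(R)e_R$, then (\ref{twist}), applied to $R$
and $Z=\OG$, forces $e_R=x^{-1}e_{\varphi(R)}x$.
\end{proof}

That $V$ is an {\it endopermutation module} means that $V$ is $\CO$-free and
that $\End_\CO(V)\cong V\ten V^*$ is a permutation $\OP$-module. We use the
following basic facts, due to Dade \cite{Dade} (see also
\cite[\S 28]{Thev}). For any $Q\leq P$, the module $\Res^P_Q(V)$ has, up to
isomorphism, exactly one indecomposable summand $V_Q$ with vertex $Q$, and
$\End_\CO(V_Q)$ is a permutation module with $(\End_\CO(V_Q))(Q)\cong k$.

The module $V$ is {\it $\CF$-stable} if for every $\varphi:Q\to P$ in $\CF$
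the indecomposable summands with vertex $Q$ of ${_\varphi V}$ are isomorphic
to $V_Q$. In that case $V\ten{_\varphi V^*}$ is a permutation $\OQ$-module.
Indeed, $\CO$ is a summand of $V_Q^*\ten V_Q$, so $V\ten{_\varphi V^*}$ is a
summand of $V\ten V_Q^*\ten V_Q\ten{_\varphi V^*}$, and hence of
$(V\ten V^*)\ten{_\varphi(V\ten V^*)}$.

\section{On Brauer quotients of endomorphism algebras}

Let $Q$ be a finite $p$-group and $C$ an $\CO$-algebra. For
$\OQ$-$C$-bimodules $L$ and $L'$, the group $Q$ acts by conjugation on
$\Hom_{C^\op}(L,L')$, and we set
$$[L,L']=(\Hom_{C^\op}(L,L'))(Q)\ .$$
Composition of maps makes these spaces the morphism spaces of a $k$-linear
category.

\begin{Definition}
We write $L\prec T$ if in this category $\Id_L$ is a finite sum
$\sum_t\alpha_t\beta_t$ with $\alpha_t\in[T,L]$ and $\beta_t\in[L,T]$. For
$\OQ$-modules we use this notation with $C=\CO$.
\end{Definition}

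The following rules are immediate.

\smallskip\noindent (a)
The relation $\prec$ is reflexive and transitive. The class of all $L$ with
$L\prec T$ is closed under finite direct sums and direct summands. It
contains every bimodule $\OQ\tenOR L_0$ with $R<Q$, because the identity map
of such a bimodule is a trace from $R$.

\smallskip\noindent (b)
If $Y\prec Y'$ are $\OQ$-modules and $L\prec L'$ are $\OQ$-$C$-bimodules,
then $Y\ten L\prec Y'\ten L'$, with $Q$ acting diagonally. Indeed, the tensor
product of a trace from $R$ with a $Q$-fixed map is a trace from $R$.

\smallskip\noindent (c)
If $C=\OH$ and $Q\leq H$, then $L\prec T$ implies the same relation between
the $\CO\Delta Q$-modules $L$ and $T$, because $(u,1)$ and $(u,u)$ act in the
same way on $\OH^\op$-linear maps.

\smallskip
The next statement is the usual projectivisation argument (cf.
\cite[II.2]{ARS}).

\begin{Lemma} \label{yoneda}
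If $L\prec T$, then composition induces an algebra isomorphism
$$[L,L]\cong\End_{[T,T]^\op}([T,L])\ .$$
\end{Lemma}

\begin{proof}
Write $\Id_L=\sum_t\alpha_t\beta_t$ as above. An inverse is given by
$\theta\mapsto\sum_t\theta(\alpha_t)\beta_t$, since
$\sum_t\gamma\alpha_t\beta_t=\gamma$ for $\gamma\in[L,L]$, and
$\sum_t\theta(\alpha_t)\beta_t\delta=\theta(\sum_t\alpha_t\beta_t\delta)=
\theta(\delta)$ for $\delta\in[T,L]$.
\end{proof}

\section{The local bimodules and the bimodule $M\tenOH M^*$}

In this section $M$ is a direct summand of the bimodule $U$ of Theorem
\ref{blockversion}. The map $((u,1)\ten v)\ten a\mapsto uv\ten ua$ identifies
$\Ind^{P\times P}_{\Delta P}(V)\tenOP j\OH$ with $V\ten j\OH$, where $P$ acts
diagonally on the left. Thus
$$U\cong\OG i\tenOP(V\ten j\OH)\ .$$
Being a summand of $\Ind^{G\times H}_{\Delta P}(V)$, the bimodule $M$ is
projective on either side. Since $\OH$ is symmetric, we have an isomorphism
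of $\OGb$-$\OGb$-bimodules
$$E:=\End_{\OH^\op}(M)\ \cong\ M\tenOH M^*\ .$$
For $Q\leq P$, the space $(\Hom_\CO(V_Q,M))(\Delta Q)$ is a
$kC_G(Q)$-$kC_H(Q)$-bimodule through the actions on $M$. Cutting it by
idempotents, we define
\begin{align*}
M_Q&=(\Hom_\CO(V_Q,\hat e_QM\hat f_Q))(\Delta Q)\ ,\\
(iMj)_Q&=(\Hom_\CO(V_Q,iMj))(\Delta Q)
 =\Br_{\Delta Q}(i)\cdot M_Q\cdot\Br_{\Delta Q}(j)\ .
\end{align*}

Part (i) of the next result identifies these with the bimodules obtained in
\cite{Bilandfriendly} and \cite{Lin15} from Dade's slash construction. Part
(ii) is a block algebra version of \cite[Theorem 4.2]{Lin15} and of its
refinement in \cite[\S 2]{Huang}.

\begin{Proposition} \label{local}
For any $Q\leq P$, composition of maps induces the following algebra
isomorphisms.

\smallskip\noindent (i)
$(\End_\CO(\hat e_QM\hat f_Q))(\Delta Q)\cong\End_k(M_Q)$ and
$(\End_\CO(iMj))(\Delta Q)\cong\End_k((iMj)_Q)$.

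\smallskip\noindent (ii)
$e_QE(\Delta Q)e_Q\cong\End_{kC_H(Q)^\op}(M_Q)$.
\end{Proposition}

Being induced by composition, these isomorphisms respect the structural
homomorphisms from the algebras acting on $M_Q$ and $(iMj)_Q$.

\begin{proof}
Let $\epsilon$ be $\hat e_Q$ or $i$, and set $T=V_Q\ten\hat f_Q\OH$. We claim
that $\epsilon M\prec T$ as $\OQ$-$\OH$-bimodules. By Lemma
\ref{doublecosets}, $\epsilon U$ is a direct sum of bimodules induced from
proper subgroups of $Q$ and of bimodules
${_\varphi V}\ten{_\varphi(j\OH)}$ with $\varphi:Q\to P$ in $\CF$. The
stability of $V$ gives ${_\varphi V}\prec V_Q$. By (a) and (b), it remains to
see that ${_\varphi(j\OH)}\prec\hat f_Q\OH$.

Let $y\in H$ realise $\varphi$, and put $j'=y^{-1}jy$. Left multiplication by
$y^{-1}$ is an isomorphism ${_\varphi(j\OH)}\cong j'\OH$. Left multiplication
by $\hat f_Q$ and then by $j'$ gives bimodule homomorphisms
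$j'\OH\to\hat f_Q\OH\to j'\OH$. Their composite is the identity in
$[j'\OH,j'\OH]=(j'\OH j')(\Delta Q)$, because $\Br_{\Delta Q}(j')$ lies in
$kC_H(Q)f_Q$. This proves the claim.

We have $[\hat e_QM,\hat e_QM]=e_QE(\Delta Q)e_Q$. Restricting maps to
$V_Q\ten\hat f_Q$ identifies $[T,\hat e_QM]$ with $M_Q$. Moreover,
$$[T,T]=(\End_\CO(V_Q)\ten\hat f_Q\OH\hat f_Q)(\Delta Q)\cong kC_H(Q)f_Q\ ,$$
and this algebra acts on $M_Q$ by right multiplication. Thus (ii) follows
from Lemma \ref{yoneda}.

As an $\CO\Delta Q$-module, $\hat f_Q\OH$ is a permutation module, so
$\hat f_Q\OH\prec\CO$ by (a). By (c) and (b) we get
$\epsilon M\prec T\prec V_Q$ as $\CO\Delta Q$-modules. Hence the summands
$\hat e_QM\hat f_Q$ and $iMj$ are also $\prec V_Q$. Since $[V_Q,V_Q]=k$,
Lemma \ref{yoneda} with $C=\CO$ gives (i).
\end{proof}

The only global information on $E$ that we need is the following; the
computation is the one with which the proof of \cite[Lemma 4.3]{Lin15}
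begins.

\begin{Proposition} \label{global}
The bimodule $E$ is isomorphic to a direct summand of a finite direct sum of
bimodules $\OG i\tenOR{_\varphi(i\OG)}$, where $R\leq P$ and
$\varphi:R\to P$ belongs to $\CF$.
\end{Proposition}

\begin{proof}
Since $U^*\cong(V^*\ten\OH j)\tenOP i\OG$, the bimodule $E$ is a summand of
$$U\tenOH U^*\ \cong\ \OG i\tenOP(\End_\CO(V)\ten B)\tenOP i\OG\ ,$$
where $P\times P$ acts diagonally on $\End_\CO(V)\ten B$. By Lemma
\ref{doublecosets} for $H$, the $\CO(P\times P)$-module $B$ is a direct sum
of modules $\OP\tenOR{_\varphi\OP}\cong\Ind^{P\times P}_D(\CO)$, where
$\varphi:R\to P$ is in $\CF$ and $D=\{(u,\varphi(u))\mid u\in R\}$. The
restriction of $\End_\CO(V)$ to $D\cong R$ is the permutation module
$V\ten{_\varphi V^*}$. Therefore
$$\End_\CO(V)\ten\Ind^{P\times P}_D(\CO)\cong
\Ind^{P\times P}_D(V\ten{_\varphi V^*})$$
is a direct sum of bimodules $\OP\ten_{\CO S}{_\varphi\OP}$ with $S\leq R$.
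The result follows.
\end{proof}

\section{Proof of Theorem \ref{blockversion} and of Theorem
\ref{sourceversion}}

\begin{proof}[Proof of Theorem \ref{blockversion}]
The bimodules $M_Q$ are given by Proposition \ref{local} (i). If $P=1$, then
both blocks are matrix algebras over $\CO$. In that case $M\tenOH M^*$ and
$M^*\tenOG M$ are nonzero direct sums of copies of the projective bimodules
$\OGb$ and $\OHc$, and we are done. Assume that $P\neq 1$.

Let $\eta:\OGb\to E$ be the structural homomorphism. For $1\neq Q\leq P$, the
induced map
\begin{equation} \label{localiso}
kC_G(Q)e_Q\longrightarrow e_QE(\Delta Q)e_Q
\end{equation}
is bijective. Indeed, if $Q$ is fully $\CF$-centralised, then Proposition
\ref{local} (ii) identifies it with the structural map
$kC_G(Q)e_Q\to\End_{kC_H(Q)^\op}(M_Q)$, which is bijective because $M_Q$
induces a Morita equivalence. The general case follows by conjugating with an
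element of $G$ which realises an isomorphism from $Q$ to a fully
$\CF$-centralised subgroup.

Choose a surjection $\rho:F\to E$ from a projective $\OGb$-$\OGb$-bimodule
$F$, and consider
$$\sigma=(\eta,\rho):\ Z=\OGb\oplus F\longrightarrow E\ .$$
We show that $\sigma$ has a section. Let $\varphi:R\to P$ be a morphism in
$\CF$. For each $Q\leq R$, the map
\begin{equation} \label{twistedmap}
(iZi)_\varphi(\Delta Q)\longrightarrow(iEi)_\varphi(\Delta Q)
\end{equation}
induced by $\sigma$ is surjective. For $Q=1$ this holds because $\rho$ is
surjective. For $Q\neq 1$, let $x\in G$ realise $\varphi|_Q$. By
(\ref{twist}), the restriction of (\ref{twistedmap}) to the summand coming
from $\OGb$ is obtained from the bijection (\ref{localiso}) by cutting with
the idempotents $\Br_{\Delta Q}(i)$ and $\Br_{\Delta Q}(x^{-1}ix)$ of
$kC_G(Q)e_Q$, and so it is bijective.

By Lemma \ref{nakayama}, $\sigma$ maps the $\Delta R$-fixed points of
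$(iZi)_\varphi$ onto those of $(iEi)_\varphi$. Evaluation at $i\ten i$
identifies these fixed points with the bimodule homomorphisms from
$\OG i\tenOR{_\varphi(i\OG)}$ to $Z$ and to $E$, respectively. Thus every
homomorphism $\OG i\tenOR{_\varphi(i\OG)}\to E$ lifts through $\sigma$. By
Proposition \ref{global}, so does $\Id_E$.

Hence $E$ is isomorphic to a direct summand of $\OGb\oplus F$. It is not
projective, since $E(\Delta P)\neq\{0\}$ by (\ref{localiso}). As $\OGb$ is an
indecomposable bimodule, the Krull--Schmidt Theorem shows that
$E\cong M\tenOH M^*$ is the direct sum of $\OGb$ and a projective bimodule.

Finally, the hypotheses are symmetric in $G$ and $H$. Regard the
$\CO(G\times H)$-module $M$ as an $\OH$-$\OG$-bimodule, and replace $b$, $c$,
$i$, $j$ by their images under the anti-automorphisms which invert group
elements. This changes neither $\CF$, nor $V$, nor the
$k(C_G(Q)\times C_H(Q))$-modules $M_Q$. What we have just proved then says
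that $M^*\tenOG M$ is the direct sum of $\OHc$ and a projective bimodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sourceversion}]
The bimodule displayed in the statement is $iUj$. By Proposition
\ref{morita}, we have $M\cong iNj$ for a nonzero direct summand $N$ of $U$.
By Proposition \ref{local} (i), the required bimodule $M_Q$ is
$$(iNj)_Q=\Br_{\Delta Q}(i)\cdot N_Q\cdot\Br_{\Delta Q}(j)\ .$$
If $Q$ is fully $\CF$-centralised and $M_Q$ induces a Morita equivalence,
then so does $N_Q$, again by Proposition \ref{morita}. Thus Theorem
\ref{blockversion} applies to $N$. Composing the resulting stable equivalence
with the Morita equivalences given by $i$ and $j$ yields the assertion for
$iNj$ and its dual $jN^*i$.
\end{proof}

\begin{Remark}
In both theorems it is enough to assume that $M_Q$ induces a Morita
equivalence for the fully $\CF$-centralised subgroups $Q$ of order $p$
(compare \cite{Rouquier} for trivial sources). Under this assumption
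(\ref{localiso}) is bijective for all subgroups of order $p$, and in
particular $E$ is not projective if $P\neq 1$. Let $\varphi:R\to P$ be in
$\CF$, let $1\neq Q\leq R$, and choose $Q_0\leq Z(Q)$ of order $p$. The map
$A_\varphi\to(iEi)_\varphi$ induced by $\eta$ is a homomorphism of permutation
$\CO\Delta Q$-modules, by Proposition \ref{global}, and it is bijective on the
Brauer quotients at $\Delta Q_0$. For a permutation $\OQ$-module $Y$ there is
a natural isomorphism $Y(Q)\cong Y(Q_0)(Q/Q_0)$. The map is therefore
bijective on the Brauer quotients at $\Delta Q$, so (\ref{twistedmap}) is
still surjective, and the rest of the proof is unchanged.
\end{Remark}

\end{document}
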